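\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\noindent\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}

\title{Jordan and Smith forms of symmetric Pascal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This paper determines the Jordan form of the symmetric Pascal matrix modulo
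$p$, for every order and every prime $p$. We first prove a law for Smith
normal forms which holds over any principal ideal domain. We then derive from
it explicit recursions in characteristic $p$.

Let $P(n)$ be the matrix with entries $\binom{i+j}{i}$, $0\le i,j<n$, and let
$\chi_n(t)=\det(tI-P(n))$. The matrix $P(0)$ is empty. For a power $q$ of a
prime $p$, choose $\epsilon\in\{-1,0,1\}$ congruent to $q$ modulo $3$ and put
$$e(q)=\frac{q+2\epsilon}{3},\qquad e'(q)=\frac{q-\epsilon}{3}.$$
The main theorem of Bacher and Chapman \cite[Theorem 1.3]{BC} is the congruence
\begin{equation}\label{BC}
\chi_{q-k}(t)\equiv(t-1)^{e(q)-k}(t^2+t+1)^{e'(q)-k}\det(t^2I+P(k))\pmod p
\end{equation}
for $0\le k\le q/2$. It gives $\chi_n$ modulo $2$ for all $n$, but it does not
give the sizes of the Jordan blocks. For these, \cite{BC} treats only the
matrices $P(q)$. The Jordan form of the triangular Pascal matrix modulo $p$ was
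found by Callan \cite{Cal}.

We list the invariant factors of a square matrix $G$ over a principal ideal
domain as $s_1(G),s_2(G),\dots$, where $s_{i+1}(G)$ divides $s_i(G)$. They are
defined up to units and may be zero, and $s_i(G)=1$ when $i$ exceeds the size
of $G$.

\begin{thm}\label{gcd}
Let $\la$ be an element of a principal ideal domain $R$, and write
$s_i(n)=s_i(\la I-P(n))$. Then, for $1\le i\le n$,
$$s_i(n)=\gcd\big(s_1(n-i+1),\,s_1(n-i+2),\dots,s_1(n+i-1)\big).$$
\end{thm}

For $R=\F_p[t]$ and $\la=t$, this says that the $i$-th invariant factor of
$P(n)$ modulo $p$ is the greatest common divisor of the minimal polynomials of
the matrices $P(m)$ with $|m-n|<i$. For $R=\Z$ it concerns the solutions of
$P(n)v\equiv\la v$ modulo arbitrary integers. For example, $\chi_2(1)=-1$,
$\chi_3(1)=\chi_5(1)=0$ and $\chi_4(1)=16$ force the cokernel of $I-P(4)$ to
be $(\Z/4\Z)^2$.

Theorem \ref{gcd} is a consequence of a sharper local statement. Let $\cO$ be
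a discrete valuation ring with uniformizer $u$ and residue field $F$, and let
$\la\in\cO$. For $j\ge1$, let $w_j(n)$ be the number of invariant factors of
$\la I-P(n)$ divisible by $u^j$, and let $\cZ_j=\{n\ge0:w_j(n)=0\}$.

\begin{thm}\label{tents}
(i) The number $w_j(n)$ equals the distance from $n$ to $\cZ_j$.

(ii) Let $n_1<n_2$ be consecutive elements of $\cZ_j$ with $n_2-n_1\ge3$. Then
$F$ has characteristic $p>0$, and $n_1+n_2$ is divisible by a power of $p$
which is at least $\frac32(n_2-n_1)-2$.
\end{thm}

The valuation of $\chi_n(\la)$ is $\sum_jw_j(n)$. Part (i) therefore gives the
following.

\begin{cor}\label{peel}
The determinants $\chi_m(\la)$, $m\ge0$, determine the Smith forms of all the
matrices $\la I-P(n)$. Indeed, $\cZ_j$ is the set of those $n$ for which
$\chi_n(\la)$ has valuation $\sum_{i<j}\operatorname{dist}(n,\cZ_i)$.
\end{cor}

We turn to explicit formulas. For a nonsingular matrix $G$ over
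$\ov\F_p[t]$ let $\s(G)=(s_1(G),s_2(G),\dots)$. The sequence
$\s_n=\s(tI-P(n))$ is thus equivalent to the Jordan form of $P(n)$ modulo $p$.
We multiply sequences term by term and ignore constant factors. For a nonzero
rational function $f$ and $r\ge0$, put
$$f^{[r]}=(\underbrace{f,\dots,f}_{r},1,1,\dots),\qquad f^{[-r]}=(1/f)^{[r]}.$$
If $G$ has size $k$, the rule $\s(fG)=f^{[k]}\s(G)$ extends $\s$ to matrices
of rational functions. With this notation, (\ref{BC}) lifts to Jordan forms.

\begin{thm}\label{qk}
Let $q=p^l$ with $l\ge1$, and let $0\le k\le q/2$. Then
\begin{align*}
\s_{q-k}&=(t-1)^{[e(q)-k]}\,(t^2+t+1)^{[e'(q)-k]}\ \s\big(t^2I+P(k)\big),\\
\s_{q+k}&=(t-1)^{[e(q)-k]}\,(t^2+t+1)^{[e'(q)-k]}\
\s\big((t^4-2t)I-(2t^3-1)P(k)\big).
\end{align*}
\end{thm}

The last factors can be read off from $\s_k=(s_1,s_2,\dots)$. Indeed, if
$\alpha$ and $\beta$ are coprime polynomials, the rational canonical form of
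$P(k)$ shows that $\s(\alpha I+\beta P(k))$ has terms
$\beta^{\deg s_i}s_i(-\alpha/\beta)$. A common factor $f$ of $\alpha$ and
$\beta$ contributes $f^{[k]}$.

Theorem \ref{qk} settles the primes $2$ and $3$. Let $\om$ be a root of
$t^2+t+1$. The sizes of the Jordan blocks modulo $2$ begin as follows, with
exponents denoting repetition.
$$\begin{array}{|c|cccccccc|}
\hline
n&1&2&3&4&5&6&7&8\\
\text{eigenvalue }1&1&-&3&1^2&5&-&3&1^2\\
\text{eigenvalue }\om&-&1&-&1&-&3&1^2&1^3\\
\hline
n&9&10&11&12&13&14&15&16\\
\text{eigenvalue }1&5&-&11&3^2&7,1^2&1^4&3,1^4&1^6\\
\text{eigenvalue }\om&1^2&5&-&3&1^2&3,1^2&1^4&1^5\\
\hline
\end{array}$$

For $p\ge5$ other leading digits occur. Let $1\le a<p/2$. Put $\delta=1$ if
$a>p/3$ and $\delta=0$ otherwise. Working over $\F_p$, set
$$\psi(t)=\chi_a(t)\big((t+1)^{a-e(p)}(t^2-t+1)^{a-e'(p)}\big)^{-\delta}.$$
Define $\rho_i^\pm\in t^i\F_p(t^3)$ by
$$\psi(t)\psi(\om t)\psi(\om^2t)\,(t^3+1)^{\mp\delta}\,
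\frac{\chi_{a\pm1}(t)}{\chi_a(t)}=\rho_0^\pm+\rho_1^\pm+\rho_2^\pm ,$$
and let $\alpha^+=\rho_1^+$ and $\alpha^-=\rho_2^-$.

\begin{thm}\label{digit}
Let $p\ge5$ and $1\le a<p/2$. Then $\psi$ is a polynomial, and
$$\s_a=\big((t+1)^{[a-e(p)]}(t^2-t+1)^{[a-e'(p)]}\big)^\delta\,\psi^{[1]}.$$
If $q=p^l$ with $l\ge1$, and $n=aq\pm k$ with $0\le k<q/2$, then
\begin{align*}
\s_n={}&\big((t+1)^{[n-e(pq)]}(t^2-t+1)^{[n-e'(pq)]}\big)^\delta\\
&\times\psi(t)^{[e(q)-k]}\,\big(\psi(\om t)\psi(\om^2t)\big)^{[e'(q)-k]}\
\s\big(\alpha^\pm I+\rho_0^\pm P(k)\big).
\end{align*}
\end{thm}

These formulas cover every $n\ge2$. Let $Q$ be the least power of $p$ with
$Q\ge n$. If $n>Q/2$, the first formula of Theorem \ref{qk} reduces $n$ to
$Q-n$. Otherwise $n=aq\pm k$ with $q=Q/p$, $1\le a<p/2$ and $0\le k<q/2$. We
then use Theorem \ref{qk} if $p=3$ and Theorem \ref{digit} if $p\ge5$. The only
data needed are the polynomials $\chi_a$ modulo $p$ with $a\le(p+1)/2$.

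\begin{rem}
(i) Multiplying all terms in the first formula of Theorem \ref{qk} gives back
(\ref{BC}). Doing so in the second shows that the polynomials $c_k$ of
\cite[Conjectures 1.6 and 1.7]{BC} are $\det((t^4-2t)I-(2t^3-1)P(k))$.

(ii) The bound in Theorem \ref{tents}(ii) is attained. For odd
$q\equiv1\pmod3$, the eigenvalue $1$ of the Pascal matrices modulo $p$ gives
$n_1=q-e(q)$ and $n_2=q+e(q)$.
\end{rem}

\begin{rem}
The proof draws on several known ideas. Generating functions of eigenvectors of
$P(n)$, and a functional equation for them, are studied by Casper \cite{Cas}.
Our passage from $j$ to $j+1$ is the elementary modification of Langton
\cite{La}. Piecewise linear functions like $w_1$ occur in the theory of syzygy
gaps begun by Han \cite{H}. The count of zeros and poles in Lemma \ref{stable}
is in the spirit of the bounds of Monsky \cite{M} and Teixeira \cite{T} for
the local maxima of such gaps. For Smith forms of other binomial matrices see
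Kuperberg \cite{K}.
\end{rem}

Section 2 expresses $w_j$ through degrees of line bundles on the projective
line. Section 3 contains the proofs of Theorems \ref{gcd} and \ref{tents}, and
Section 4 those of Theorems \ref{qk} and \ref{digit}.

\section{Admissible lattices}

We keep $\cO,u,F,\la$ as above and write $K$ for the fraction field of $\cO$.
There is no restriction on the characteristics of $K$ and $F$. A bar denotes
reduction modulo $u$.

\subsection{A Hermitian form}

The M\"obius map $\tau(x)=1/(1-x)$ has order $3$. Its fixed field in $V=K(x)$
is $K(h)$, where
$$h=\frac{x^3-3x+1}{x(x-1)}.$$
We also put
$$z=\frac1h,\qquad\theta=\frac{x^2-x+1}{x(x-1)},\qquad
(\sigma f)(x)=\frac{f(\tau(x))}{1-x}.$$
The operator $\sigma$ is $K(h)$-linear, and
$$\sigma x^j=\sum_{i\ge0}\binom{i+j}{i}x^i,\quad
\sigma^2f=-\frac1xf\Big(1-\frac1x\Big),\quad\sigma^3=-1,\quad
\sigma\theta=-\theta,\quad\frac{dh}{dx}=\theta^2.$$
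Let $*$ be the involution of $K(x)$ with $x^*=x/(x-1)$. It conjugates $\tau$
to $\tau^{-1}$, and we have $h^*=3-h$ and $\theta^*=(x-1)\theta$.

For $f\in V$ write $f_i=\sigma^if/\theta$. Then $f_i\circ\tau=-f_{i+1}$ and
$f_3=-f_0$. Define
\begin{equation}\label{B}
B(f,g)=(f_1-\la f_0)g_2^*+f_2(g_1-\la g_0)^*-\la f_1g_1^*-f_0g_0^* .
\end{equation}
The right side is the trace of $(f_1-\la f_0)g_2^*$ from $K(x)$ to $K(h)$.
Thus $B$ is a Hermitian form on the three-dimensional $K(h)$-space $V$.

We need two integrality properties of $B$. The ring $A=\cO[x,1/x,1/(x-1)]$ is
stable under $\sigma$ and $*$. It is generated over $\cO[h]$ by $x$, which is
a root of the monic cubic $X^3-3X+1-hX(X-1)$. The derivative of this cubic at
$x$ is $x(x-1)\theta^2$. By Euler's formula for the different, the trace maps
$\theta^{-2}A$ into $\cO[h]$. Hence
\begin{equation}\label{intA}
B(A,A)\subset\cO[h].
\end{equation}

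Next let $S=\cO[x]_{(u,x)}$ and $S_0=\cO[z]_{(u,z)}=S\cap K(h)$. The ring $S$
is stable under $*$, and $z/x$, $z^*/z$ and $x\theta$ are units of $S$. For
integers $a,b\ge0$ put
$$\Lambda_{a,b}=\{f\in V:\ f_0\in zS,\quad f_1-\la f_0\in z^{b+1}S,\quad
f_2\in z^{1-a}S\}.$$
These $S_0$-modules increase with $a$ and decrease with $b$. The definition
and (\ref{B}) give
\begin{equation}\label{intL}
B(\Lambda_{a,b},\Lambda_{b,a})\subset z^2S_0,\qquad
z\Lambda_{n+1,n}\subset\Lambda_{n,n+1}.
\end{equation}

\subsection{Vector bundles}

The function $h$ defines a finite flat map $\pi:\PP^1_\cO\to\PP^1_\cO$ of
degree $3$. Above $h=\infty$ lie the three disjoint sections $x=0,1,\infty$.
On the $h$-line consider the map of sheaves
$$\pi_*\cO_{\PP^1}((a-1)\infty)\longrightarrow\cO[x]/(x^b),\qquad
f\longmapsto(\sigma-\la)f \bmod x^b,$$
whose target is supported on $z=0$. It is surjective, because the expansions
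of $f$ at $0$ and $1$ can be prescribed independently. Let $\cE_{a,b}$ be its
kernel. Its module of sections over the affine line is $A$, and its stalk at
the closed point $u=z=0$ is $\Lambda_{a,b}$.

The source sheaf has vanishing $H^1$, and its global sections are the
polynomials of degree less than $a$. Hence $\cE_{a,b}$ has Euler
characteristic $a-b$, and
$$\cH_n:=H^1(\cE_{n,n})=\operatorname{coker}(P(n)-\la I),\qquad
w_j(n)=\dim_F\,u^{j-1}\cH_n/u^j\cH_n .$$

Let $\cR=\cO[h]_{(u)}$ and $N_0=\cO[x]_{(u)}$. Then $N_0$ is free of rank $3$
over $\cR$. A \emph{lattice} is an $\cR$-submodule $N\subset N_0$ of rank $3$.
Its reduction $\ov N=N/uN$ is a three-dimensional space over $F(h)$.

Let $\cE_{a,b}(N)$ be the kernel of $\cE_{a,b}\to N_0/N$, the target being a
constant sheaf on the special fibre. An element of $\cE_{a,b}$ divisible by
$u$ in $N_0$ is divisible by $u$ in $\cE_{a,b}$. Therefore
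$$E_{a,b}=\cE_{a,b}(N)/u\,\cE_{a,b}(N)$$
embeds in the constant sheaf $\ov N$. It is a vector bundle of rank $3$ on
$\PP^1_F$. Writing $\eta$ for the Euler characteristic, we have
$\eta(E_{a,b})=a-b$ by flatness.

For a subquotient $Y=Y'/Y''$ of $\ov N$, let $Y_{a,b}$ be the image of
$E_{a,b}\cap Y'$ in $Y$, and let $Y_{a,b}^\infty$ be its stalk at $h=\infty$.
Over the affine line, $Y_{a,b}$ does not depend on $(a,b)$. Suppose that
$\dim Y=1$ and that $y$ generates $Y_{a,b}$ over the affine line. Then
\begin{equation}\label{gen}
Y_{a,b}^\infty\ \text{ is generated by }\ h^{\eta(Y_{a,b})-1}y .
\end{equation}

\subsection{Directions and profiles}

Suppose that $B(N,N)\subset u^j\cR$. Let $\ov B$ be the form on $\ov N$ induced
by $u^{-j}B$, and let $Z$ be its radical. We call $N$ \emph{admissible of
level $j$} if $\dim Z\le1$ and
$$\eta(Z_{a,b})+\eta(Z_{b,a})\le0\qquad\text{for all }a,b.$$

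By (\ref{intA}) and (\ref{intL}), $\ov B$ pairs sections over the affine line
into $F[h]$, and it pairs $E_{a,b}^\infty$ with $E_{b,a}^\infty$ into
$z^2\ov S_0$. In particular, every global section of $E_{n,n}$ is isotropic.
Moreover, if $\ov B$ induces a nonzero pairing between one-dimensional
subquotients $Y$ and $\tilde Y$, then (\ref{gen}) gives
\begin{equation}\label{pair}
\eta(Y_{a,b})+\eta(\tilde Y_{b,a})\le0 .
\end{equation}

The lattice $N_0$ is admissible of level $0$. To see this, note that
$f_0,f_1,f_2$ are, up to sign, the Galois conjugates of $f/\theta$. They are
therefore coordinates on $\ov N_0\otimes_{F(h)}F(x)$. In these coordinates the
form has matrix
$$\begin{pmatrix}-1&0&-\la\\0&-\la&1\\-\la&1&0\end{pmatrix}.$$
Its rank is at least $2$, and any $f\in Z$ satisfies $\sigma f=\la f$. A global
section $f$ of $E_{a,b}$ is a polynomial, and $\sigma f$ has a pole at $1$
unless $f=0$. So $H^0(Z_{a,b})=0$, whence $\eta(Z_{a,b})\le0$.

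Let $N$ be admissible. A \emph{direction} is a totally isotropic subspace
$M\subset\ov N$ containing $Z$ with $\dim M/Z=1$. Put $L=M/Z$ and
$L^\vee=\ov N/M^\perp$. Put $C=Z$ if $Z\ne0$, and $C=M^\perp/M$ if $Z=0$. These
three lines are the nonzero quotients of the filtration
$0\subset Z\subset M\subset M^\perp\subset\ov N$.

\begin{lem}\label{dual}
For all $a,b,n$ we have
$$\eta(L_{a,b})+\eta(L^\vee_{b,a})=0,\qquad\eta(C_{a,b})+\eta(C_{b,a})=0,$$
$$\eta(L_{n+1,n})=\eta(L_{n,n+1})+1,\qquad C_{n+1,n}=C_{n,n+1}.$$
\end{lem}

\begin{pf}
By (\ref{pair}) and admissibility, none of the three numbers
$$\eta(L_{a,b})+\eta(L^\vee_{b,a}),\qquad\eta(L^\vee_{a,b})+\eta(L_{b,a}),\qquad
\eta(C_{a,b})+\eta(C_{b,a})$$
is positive. Their sum is $\eta(E_{a,b})+\eta(E_{b,a})=0$, so all three vanish.

For $Y=L,C,L^\vee$, the difference $\eta(Y_{n+1,n})-\eta(Y_{n,n+1})$ is $0$ or
$1$ by (\ref{intL}). The three differences add up to $2$. The one for $C$ is
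even by the first part, so they are $1,0,1$.
\end{pf}

The \emph{profile} of $M$ is the function on $\{0,\frac12,1,\frac32,\dots\}$
defined by
$$\ka(\nu)=\tfrac12\big(\eta(L_{a,b})+\eta(L_{b,a})\big),\qquad
a=\lceil\nu\rceil,\quad b=\lfloor\nu\rfloor.$$
Both $L_{n,n}$ and $L_{n+1,n+1}$ lie between $L_{n,n+1}$ and $L_{n+1,n}$. So,
by Lemma \ref{dual}, $\ka$ rises or falls by exactly $\frac12$ at each step.

\begin{lem}\label{step}
Let $N$ be admissible of level $j$, let $M$ be a direction with profile $\ka$,
and let $N'\subset N$ be the preimage of $M$.

(i) The lattice $N'$ is admissible of level $j+1$.

(ii) Let $n$ be an integer with $\ka(n)\ge0$, and let
$\cH=H^1(\cE_{n,n}(N))$. Then $\dim\cH/u\cH=\ka(n)$ and
$H^1(\cE_{n,n}(N'))\cong u\cH$.

(iii) If $\ka'$ is the profile of a direction $M'\subset\ov{N'}$, then either
$\ka'\le\ka$ everywhere or $\ka'=-\ka$.
\end{lem}

\begin{pf}
Primes will refer to $N'$. By construction there are exact sequences
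\begin{gather}
0\to\cE_{a,b}(N')\to\cE_{a,b}(N)\to(\ov N/M)_{a,b}\to0,\label{ex1}\\
0\to(\ov N/M)_{a,b}\stackrel{u}{\longrightarrow}E'_{a,b}\to M_{a,b}\to0.
\label{ex2}
\end{gather}

(i) Choose $v_1,v_3\in N$ with $\ov v_1\in M\setminus Z$ and $B(v_1,v_3)=u^j$.
The form $u^{-j}B$ is unimodular on their span. Let $v_2$ generate the
orthogonal complement of this span in $N$. Then $N'$ has the basis $v_1'=v_1$,
$v_2'$, $v_3'=uv_3$, where $v_2'=uv_2$ if $Z=0$ and $v_2'=v_2$ otherwise. The
form $u^{-j-1}B$ is integral on $N'$ and unimodular on the span of
$v_1',v_3'$. Hence $Z'\subset\langle\ov v_2'\rangle$.

If $Z=0$, then $Z'=\langle\ov v_2'\rangle$, and (\ref{ex2}) identifies
$Z'_{a,b}$ with $C_{a,b}$. If $Z$ and $Z'$ are both nonzero, (\ref{ex2}) embeds
$Z'_{a,b}$ in $Z_{a,b}=C_{a,b}$. In either case Lemma \ref{dual} shows that
$N'$ is admissible.

(ii) The line bundles $L_{n,n}$, $C_{n,n}$ and $L^\vee_{n,n}$ have Euler
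characteristics $\ka(n)$, $0$ and $-\ka(n)$. Thus $H^1(M_{n,n})=0$ and
$H^0((\ov N/M)_{n,n})=0$. It follows that
$$\cH/u\cH=H^1(E_{n,n})\cong H^1((\ov N/M)_{n,n})$$
has dimension $\ka(n)$. The cohomology sequence of (\ref{ex1}) identifies
$H^1(\cE_{n,n}(N'))$ with the kernel of $\cH\to\cH/u\cH$.

(iii) The composite $\ov{N'}\to M\to L$ has kernel
$W=\langle\ov v_2',\ov v_3'\rangle\supset Z'$, and it maps $E'_{a,b}$ onto
$L_{a,b}$. If $M'\not\subset W$, it embeds $L'_{a,b}$ in $L_{a,b}$, and so
$\ka'\le\ka$. If $M'\subset W$, then $M'=Z'+\langle\ov v_3'\rangle$, since
$\ov v_3'$ is isotropic and orthogonal to $\ov v_2'$. In this case
$M'^\perp=W$, so $(L'^\vee)_{a,b}\cong L_{a,b}$. Lemma \ref{dual} then gives
$\ka'=-\ka$.
\end{pf}

\begin{prop}\label{chain}
Suppose that $w_j(n)\ge1$. There are admissible lattices
$N_0\supset N_1\supset\dots\supset N_j$, where $N_i$ is the preimage of a
direction in $\ov N_{i-1}$ with profile $\ka_i$, such that
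$$\ka_1\ge\ka_2\ge\dots\ge\ka_j,\qquad\ka_j(n)\ge1.$$
For each $i\le j$ we have $\ka_i(m)=w_i(m)$ at every integer $m$ with
$\ka_i(m)\ge0$. In particular $\ka_i(0)\le0$.
\end{prop}

\begin{pf}
Let $i\le j$, and suppose that $N_{i-1}$ has been constructed with
$H^1(\cE_{n,n}(N_{i-1}))\cong u^{i-1}\cH_n$. For this lattice $H^1(E_{n,n})$
has dimension $w_i(n)\ge1$. As $\eta(E_{n,n})=0$, there is a nonzero global
section $y$ of $E_{n,n}$. It is isotropic, and it is not in $Z$ because
$\eta(Z_{n,n})\le0$. So $Z+\langle y\rangle$ is a direction with
$\ka_i(n)\ge1$.

Lemma \ref{step} now provides $N_i$. If $i>1$, it also gives
$\ka_i\le\ka_{i-1}$, since both profiles are positive at $n$. Finally, if
$\ka_i(m)\ge0$, then Lemma \ref{step}(ii) applies at $m$ to each of the first
$i$ steps. This gives $\ka_i(m)=w_i(m)$.
\end{pf}

\section{Proofs of Theorems \ref{gcd} and \ref{tents}}

We must show that a positive profile cannot fall and then rise again. The tool
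is differentiation. A profile that gets high makes the lattices stable under
many derivatives, and this stability forces its turning points far apart.

Let $\partial_m$ be the Hasse derivatives with respect to $h$. Thus
$r\mapsto\sum_m\partial_m(r)T^m$ is the unique $K$-algebra homomorphism
$K(x)\to K(x)[[T]]$ which is the identity modulo $T$ and sends $h$ to $h+T$.
By uniqueness, $\partial_m$ commutes with $\tau$ and
$\partial_m(r^*)=(-1)^m(\partial_mr)^*$.

The map $\pi$ is \'etale at the points with local rings $N_0$ and $S$. Hence
$\partial_m$ preserves $N_0$, and the homomorphism $\sum_mh^m\partial_mT^m$,
which sends $z$ to $z/(1+T)$, maps $S$ into $S[[T]]$. As $S/zS=\cO$, the
operator $h^m\partial_m$ preserves each $z^rS$ and acts on $z^rS/z^{r+1}S$ as
multiplication by $\binom{-r}{m}$.

Define $D_mf=\theta\,\partial_m(f/\theta)$ on $V$. Then
$(D_mf)_i=\partial_mf_i$, so $h^mD_m$ preserves every $z^r\Lambda_{a,b}$. For
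$r\in K(h)$ and $f,g\in V$ we have
\begin{equation}\label{leib}
\begin{split}
D_m(rf)&=\sum_{i=0}^m\partial_i(r)\,D_{m-i}f,\\
\partial_mB(f,g)&=\sum_{i=0}^m(-1)^{m-i}B(D_if,D_{m-i}g).
\end{split}
\end{equation}

A lattice $N$ is \emph{$d$-stable} if $D_mN\subset N$ for all $m<d$. The
lattice $N_0$ is $d$-stable for every $d$. If $N$ is admissible and
$d$-stable, then (\ref{leib}) and induction on $m$ give $D_mZ\subset Z$ for
$m<d$. In the next two lemmas, $N,j,M,\ka,N'$ are as in Lemma \ref{step}.

\begin{lem}\label{stable}
Suppose that $\ka$ takes a value $H\ge\frac32$, and put $d=\lceil3H-2\rceil$.
If $N$ is $d$-stable, then so is $N'$.
\end{lem}

\begin{pf}
Choose $f\in A\cap N$ such that $\ov f$ lies in $M$ and its class generates
$L_{a,b}$ over the affine line. We claim that
$$\ov B(D_m\ov f,D_{m'}\ov f)=0\qquad\text{for all }m,m'<d.$$
Suppose not, and let $\beta\in F(h)$ be a nonzero value with $m+m'$ minimal.
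We count the zeros and poles of $\beta$ as a function of $x$.

Write $2H=\eta_1+\eta_2$ with $\eta_1=\eta(L_{a,b})$ and
$\eta_2=\eta(L_{b,a})$. By (\ref{gen}), $\ov f$ is congruent modulo $Z$ to the
reduction of an element of $z^{\eta_1-1}\Lambda_{a,b}\cap N$. The same holds
with $z^{\eta_2-1}\Lambda_{b,a}\cap N$. Changing $\ov f$ modulo $Z$ in either
argument does not change $\beta$. Since $D_m=z^m(h^mD_m)$, it follows from
(\ref{intL}) that $\beta$ vanishes to order at least $2H+m+m'$ at $h=\infty$.
It therefore vanishes to that order at each of $x=0,1,\infty$.

Let $\partial^x_m$ be the Hasse derivatives with respect to $x$. They preserve
$A$. As $dh/dx=\theta^2$, the chain rule gives
$$\partial_m^x(\theta r)=\theta^{2m+1}\partial_mr+\sum_{i<m}c_{m,i}\,\partial_ir
\qquad(r\in K(x)),$$
with $c_{m,i}\in A$ independent of $r$. In the right side of (\ref{B}),
substitute $\partial^x_m(\theta f_i)$ for $f_i$ and
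$\partial^x_{m'}(\theta f_i)$ for $g_i$. The result lies in $A$, because
$\theta f_i=\sigma^if\in A$. It equals
$$\theta^{2m+1}(\theta^*)^{2m'+1}B(D_mf,D_{m'}f)$$
plus an $A$-linear combination of terms $B(D_if,D_{i'}f)$ with $i\le m$,
$i'\le m'$ and $i+i'<m+m'$. By minimality these terms lie in $u^{j+1}\cR$.
Dividing by $u^j$ and reducing, we obtain
$$(x^2-x+1)^{2(m+m'+1)}\beta\in F[x,1/x,1/(x-1)].$$

So $\beta$ has at most $4(m+m'+1)$ poles and at least $3(2H+m+m')$ zeros. This
forces $m+m'\ge6H-4$, which is impossible as $m,m'<3H-2$. The claim follows.

The vectors $D_m\ov f$, $m<d$, together with $Z$, thus span a totally isotropic
space containing $M$. This space equals $M$, since $\ov N/Z$ is nondegenerate
of dimension at most $3$. By (\ref{leib}), $D_mM\subset M$ for $m<d$. Hence
$N'$ is $d$-stable.
\end{pf}

\begin{lem}\label{turn}
Let $N$ be $d$-stable with $d\ge2$. If $F$ has characteristic $p>0$, let $q$
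be the least power of $p$ with $q\ge d$. Otherwise let $q=0$.

(i) If $\ka$ has a local minimum at $n+\frac12$, where $n$ is an integer, then
$q$ divides $2n+1$.

(ii) If $N'$ is also $d$-stable, then $q$ divides $2\nu$ whenever $\ka$ has a
local maximum or minimum at $\nu>0$.
\end{lem}

\begin{pf}
Say that an $F$-vector space on which the operators $h^mD_m$, $m<d$, act has
\emph{weight} $r\in\Z$ if they act as the scalars $\binom{-r-1}{m}$. The weight
of a nonzero space is well defined modulo $q$, because
$(1+T)^r\equiv1\pmod{T^d}$ holds over $F$ exactly when $q$ divides $r$.

The functions $f_2$ and $f_1-\la f_0$ give embeddings
$$\frac{\Lambda_{a+1,b}\cap N}{\Lambda_{a,b}\cap N}\hookrightarrow
\frac{z^{-a}S}{z^{1-a}S},\qquad
\frac{\Lambda_{a,b}\cap N}{\Lambda_{a,b+1}\cap N}\hookrightarrow
\frac{z^{b+1}S}{z^{b+2}S}.$$
Passing to quotients, we find that
\begin{equation}\label{wt}
E^\infty_{a+1,b}/E^\infty_{a,b}\text{ has weight }-a-1,\qquad
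E^\infty_{a,b}/E^\infty_{a,b+1}\text{ has weight }b.
\end{equation}

(i) The hypothesis means that $L_{n,n}=L_{n+1,n+1}=L_{n+1,n}\ne L_{n,n+1}$. By
Lemma \ref{dual}, $Z_{a,b}$ is the same for these four pairs of indices. So
$M_{n,n}=M_{n+1,n+1}\ne M_{n,n+1}$. Consequently the subspaces
$E^\infty_{n,n}/E^\infty_{n,n+1}$ and $E^\infty_{n+1,n+1}/E^\infty_{n,n+1}$ of
$E^\infty_{n+1,n}/E^\infty_{n,n+1}$ share a nonzero vector. Their weights $n$
and $-n-1$ are therefore congruent modulo $q$.

(ii) Now the operators act on $L$, and (\ref{wt}) holds with $L$ in place of
$E$. In the notation of (\ref{gen}), let $\ell_r=\ov S_0\,h^{r-1}y\subset L$.
Then $L^\infty_{a,b}=\ell_r$ for $r=\eta(L_{a,b})$. By (\ref{leib}), all the
$\ell_r$ are preserved by the operators, and multiplication by $h$ lowers
weights by one. Since $L_{1,0}\ne L_{0,1}$, at least one quotient
$\ell_r/\ell_{r-1}$ has a weight. Hence there is an integer $c$ such that
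$\ell_r/\ell_{r-1}$ has weight $c-r$ for every $r$.

Each step of $\ka$ identifies one of these quotients, as follows.
$$\begin{array}{l|c|c|c}
\text{step}&\ell_r/\ell_{r-1}&r&\text{weight}\\
\hline
\text{rising on }[n,n+\frac12]&L^\infty_{n+1,n}/L^\infty_{n,n}&\ka(n)+1&-n-1\\[2pt]
\text{rising on }[n-\frac12,n]&L^\infty_{n,n}/L^\infty_{n-1,n}&\ka(n)&-n\\[2pt]
\text{falling on }[n,n+\frac12]&L^\infty_{n,n}/L^\infty_{n,n+1}&\ka(n)&n\\[2pt]
\text{falling on }[n-\frac12,n]&L^\infty_{n,n-1}/L^\infty_{n,n}&\ka(n)+1&n-1
\end{array}$$
Thus $\ka(\nu)-\nu\equiv c\pmod q$ at both ends of a rising step, and
$\ka(\nu)+\nu\equiv c\pmod q$ at both ends of a falling step. At a local
extremum both congruences hold, and so $q$ divides $2\nu$.
\end{pf}

\begin{pf}\textbf{of Theorem \ref{tents}.}
Let $J$ be a maximal interval of integers on which $w_j>0$, and apply
Proposition \ref{chain} to some $n\in J$. The profile $\ka_j$ changes by at
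most $1$ between consecutive integers. So it agrees with $w_j$ on $J$ and at
the integers adjacent to $J$.

Suppose that $\ka_i$ takes a value $H\ge\frac32$. Then so does each of
$\ka_1,\dots,\ka_i$, since these profiles are at least $\ka_i$ and are
nonpositive at $0$. Repeated use of Lemma \ref{stable} shows that
\begin{equation}\label{allstable}
N_0,\dots,N_i\text{ are $d$-stable, where }d=\lceil3H-2\rceil\ge2H.
\end{equation}

\emph{Case 1: $\ka_j$ takes the value $\frac32$.} Suppose that $\ka_j$ has a
local minimum at $\nu$ with $\ka_j(\nu)>0$. As $\ka_j(0)\le0$, there is a last
local maximum $\nu'$ with $0<\nu'<\nu$. Apply (\ref{allstable}) with $i=j$ and
$H=\max(\ka_j(\nu'),\frac32)$. By Lemma \ref{turn}(ii), $2\nu$ and $2\nu'$ are
multiples of $q$. Hence $q\ne0$ and $\nu-\nu'\ge q/2\ge H$. But then
$\ka_j(\nu)=\ka_j(\nu')-(\nu-\nu')\le0$, a contradiction.

So $\ka_j$ rises with slope $1$ from the zero $n_1$ preceding $J$, and once it
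starts to fall it continues down to the next zero $n_2$, if there is one. This
proves (i) on $J$. If $n_2$ exists, the maximum is $H=(n_2-n_1)/2$, attained at
$(n_1+n_2)/2$. When $n_2-n_1\ge3$, assertion (ii) follows from
(\ref{allstable}) and Lemma \ref{turn}(ii).

\emph{Case 2: $\ka_j\le1$ everywhere.} Then $w_j=1$ on $J$. Let $i$ be the
least index with $\ka_i\le1$ everywhere. The lattice $N_{i-1}$ is $3$-stable:
this is clear if $i=1$, and follows from (\ref{allstable}) otherwise.

If $m$ and $m+1$ both lie in $J$, then $\ka_i(m)=\ka_i(m+1)=1$, so $\ka_i$ has
a local minimum at $m+\frac12$. By Lemma \ref{turn}(i), $F$ has characteristic
$p>0$ and $2m+1$ is divisible by a power of $p$ which is at least $3$. This
cannot hold for two consecutive values of $m$. Hence $|J|\le2$, which proves
(i) on $J$. If $|J|=2$, then $n_2-n_1=3$ and $n_1+n_2=2m+1$, which proves (ii).
\end{pf}

\begin{pf}\textbf{of Theorem \ref{gcd}.}
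It suffices to prove the formula after localizing $R$ at a prime element $u$.
Then $u^j$ divides $s_i(n)$ if and only if $w_j(n)\ge i$. By Theorem
\ref{tents}(i), this holds if and only if $w_j(m)\ge1$ for all $m$ with
$|m-n|<i$. The latter says that $u^j$ divides all the corresponding $s_1(m)$.
(If $R$ is a field, apply the same argument to the ring $R[[u]]$.)
\end{pf}

\section{Proofs of Theorems \ref{qk} and \ref{digit}}

The notations $\s(G)$ and $f^{[r]}$ make sense over a discrete valuation ring
$\cO$. We write $w_j(G)$ for the number of invariant factors of $G$ divisible
by $u^j$, and $\sim$ for equivalence of matrices.

\begin{lem}\label{border}
Let $G$ be a matrix of size $m+k_0$ over $\cO$ whose leading submatrices $G_k$
of size $m+k$, $0\le k\le k_0$, are nonsingular. Let $\Sigma_k$ be the Schur
complement of $G_0$ in $G_k$. Let $w_1\ge\dots\ge w_r$ be the nonzero numbers
among the $w_j(G_0)$. Suppose that there are signs $\ve_1,\dots,\ve_r$ such
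that $w_j(G_k)=w_j+\ve_jk$ whenever $k\le k_0$ and $w_j+\ve_jk\ge0$. Then, for
$0\le k\le k_0$,
$$\s(G_k)=\s(\Sigma_k)\prod_{j=1}^ru^{[w_j+\ve_jk]}\,u^{[-\ve_jk]}.$$
\end{lem}

\begin{pf}
We use induction on $r$, the case $r=0$ being clear. Bring $G_0$ into Smith
form and eliminate its unit entries. This changes neither $\s(G_k)$ nor
$\Sigma_k$. So we may assume that $m=w_1$ and $G_0=uX$.

If $\ve_1=1$, then $G$ is divisible by $u$, and we apply the induction
hypothesis to $G/u$. If $\ve_1=-1$, write
$$G_k=\begin{pmatrix}uX&Y\\Y'&W\end{pmatrix}\qquad\text{and put}\qquad
G'_k=\begin{pmatrix}X&Y\\Y'&uW\end{pmatrix}.$$
For $k\le m$, the matrix $G_k$ has rank $2k$ modulo $u$, so $Y$ and $Y'$ have
rank $k$ modulo $u$. It follows that they have rank $\min(k,m)$ modulo $u$ for
every $k$.

Let $k\le m$. Operating on the first $m$ rows and columns, we may assume that
$Y=\binom I0$ and $Y'=(I\ \ O)$. Partition $X$ accordingly. Elimination gives
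$G_k\sim I\oplus uU$ and $G'_k\sim I\oplus U$, where
$$U=X_{22}+uX_{21}W(I-uX_{11}W)^{-1}X_{12}$$
has size $m-k$. For $k\ge m$ the same computation applies with the two diagonal
blocks exchanged. In both cases $\s(G_k)=u^{[m-k]}\s(G'_k)$.

In particular $w_j(G'_k)=w_{j+1}(G_k)$ for $k\le m$. The hypothesis for
$j\ge2$ involves only such $k$. This is clear when $\ve_j=-1$. When $\ve_j=1$
we must have $k_0<m$, since otherwise $w_j(G_m)>0=w_1(G_m)$. So the induction
hypothesis applies to the matrices $G'_k$. Their Schur complements are
$u\Sigma_k$, and the formula follows.
\end{pf}

From now on we work over $\ov\F_p$. For $\mu\in\ov\F_p$ we take
$\cO=\ov\F_p[t]_{(t-\mu)}$ and $\la=t$, and we write $w_j(n;\mu)$ for $w_j(n)$.
This is the number of Jordan blocks of $P(n)$ with eigenvalue $\mu$ and size at
least $j$. Identities between sequences $\s$ can be checked at each $\mu$
separately.

Let $q=p^l$ with $l\ge1$, and let $\Pi=P(q)$. By Lucas' theorem,
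$P(aq)=P(a)\otimes\Pi$, and $\Pi_{ij}=0$ for $i+j\ge q$. We use the following
facts from \cite[Proposition 1.2 and Section 3]{BC}: $\Pi^3=I$; the matrix
$\Pi^2$ is $\Pi$ rotated by a half turn; and
$\chi_q=(t-1)^{e(q)}(t^2+t+1)^{e'(q)}$.

For $p\ne3$, the matrix $\Pi$ is therefore diagonalizable. For $p=3$, the
matrix $P(3)$ is a single Jordan block, that is, it gives the regular
representation of $\Z/3\Z$. So $\Pi=P(q/3)\otimes P(3)$ gives a free
representation, with $q/3$ blocks of size $3$. In all cases
\begin{equation}\label{sq}
\s_q=(t-1)^{[e(q)]}(t^2+t+1)^{[e'(q)]}.
\end{equation}

We apply Lemma \ref{border} to $G_0=tI-P(aq)$, bordered in two ways:
$$G_k^+=tI-P(aq+k),\qquad G_k^-=\begin{pmatrix}G_0&J_k\\J_k^t&O\end{pmatrix}.$$
Here $J_k$ consists of the last $k$ columns of $I$ in reverse order. Thus
$G^-_k\sim I\oplus(tI-P(aq-k))$, and $\s(G_k^\pm)=\s_{aq\pm k}$.

\begin{lem}\label{schur}
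Write $\chi_{a\pm1}/\chi_a=r_0^\pm+r_1^\pm+r_2^\pm$ with
$r_i^\pm\in t^i\F_p(t^3)$. For $k\le q/2$, the Schur complements of $G_0$ in
$G_k^\pm$ are
$$\Sigma_k^+=r_1^+I+r_0^+P(k),\qquad\Sigma_k^-=-\big(r_2^-I+r_0^-P(k)\big).$$
\end{lem}

\begin{pf}
The $q\times q$ blocks of $tI-P(a+1)\otimes\Pi$ commute with each other. So the
Schur complement of $G_0$ in this matrix is
$$\Pi\,\frac{\chi_{a+1}}{\chi_a}(t\Pi^{-1})=r_1^+I+r_0^+\Pi+r_2^+\Pi^2 .$$
Likewise, the last diagonal block of $G_0^{-1}$ is
$$\Pi^{-1}\frac{\chi_{a-1}}{\chi_a}(t\Pi^{-1})=r_2^-I+r_0^-\Pi^2+r_1^-\Pi .$$
Now $\Sigma_k^+$ is the leading $k\times k$ block of the first matrix, and
$-\Sigma_k^-$ is the trailing block of the second, rotated by a half turn. The
leading block of $\Pi^2$ and the trailing block of $\Pi$ vanish for $k\le q/2$.
\end{pf}

\begin{pf}\textbf{of Theorem \ref{qk}.}
Take $a=1$. Let $\mu$ be an eigenvalue of $\Pi$, with eigenspace $U$ of
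dimension $w\le q/2$. By Theorem \ref{tents}(i), at least one of $w_1(q+w;\mu)$
and $w_1(q-w;\mu)$ vanishes. We claim that both do.

Bordering the symmetric matrix $\mu I-\Pi$ symmetrically by $w$ columns $Y$
gives an invertible matrix exactly when $Y^t$ is injective on $U$. For $G_w^+$
at $t=\mu$, this says that the first $w$ coordinates are independent on $U$.
For $G_w^-$, it says the same of the last $w$ coordinates. The invertible
matrix $\Pi^2$ has zero entries for $i+j<q-1$. So the first $w$ coordinates of
$\Pi^2v$ arise from the last $w$ coordinates of $v$ by an invertible
substitution. Since $\Pi^2$ is a nonzero scalar on $U$, the two conditions are
equivalent. Hence
\begin{equation}\label{both}
w_1(q\pm w;\mu)=0.
\end{equation}

By (\ref{sq}), every nonzero $w_j(q;\mu)$ equals $w$. By (\ref{both}) and
Theorem \ref{tents}(i), the hypothesis of Lemma \ref{border} holds for $G_k^+$
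and for $G_k^-$, with all $\ve_j=-1$. Collecting the results for all $\mu$
gives
$$\s_{q\pm k}=(t-1)^{[e(q)-k]}(t^2+t+1)^{[e'(q)-k]}\,
\s\big((t^3-1)\Sigma_k^\pm\big).$$
(For $q=2$ we have $e(q)=0$, and the two occurrences of $t-1$ cancel.) It
remains to apply Lemma \ref{schur}, using
$$(t^3-1)\frac{\chi_0}{\chi_1}=t^2+t+1,\qquad
(t^3-1)\frac{\chi_2}{\chi_1}=t^4-2t^3-t^2-2t+1.$$
\end{pf}

\begin{pf}\textbf{of Theorem \ref{digit}.}
For $\zeta^3=1$, let $e_\zeta(q)$ be the multiplicity of $\zeta$ in $P(q)$. It
equals $e(q)$ or $e'(q)$, and $|3e_\zeta(q)-q|\le2$. This bound and Theorem
\ref{tents}(i) show that each function $w_j(\,\cdot\,;\mu)$ has infinitely many
zeros. We call its restriction to the interval between consecutive zeros
$n_1,n_2$ a \emph{tent}, with centre $(n_1+n_2)/2$ and height $(n_2-n_1)/2$.

\emph{Step 1: three long tents.} Let $Q>1$ be a power of $p$. We claim that
\begin{equation}\label{long}
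w_1(m;-\zeta)=m-e_\zeta(Q)\qquad\text{for }e_\zeta(Q)\le m<Q/2 .
\end{equation}
Theorem \ref{qk} gives
$$\s(t^2I+P(m))=(t-1)^{[m-e(Q)]}(t^2+t+1)^{[m-e'(Q)]}\,\s_{Q-m}.$$
Read this at $t=\zeta^2$, where $t^2=\zeta$. It shows that
$w_1(m;-\zeta)\ge m-e_\zeta(Q)$. Together with (\ref{both}), it also shows that
$w_1(m;-\zeta)=0$ for $m=e_\zeta(Q)$. Theorem \ref{tents}(i) now gives
(\ref{long}).

Fix $q=p^l$ with $l\ge1$, and put $Q=pq$. We call the three tents given by
(\ref{long}) \emph{long}. At $m_0=(Q-1)/2$ their values add up to
$3m_0-Q=m_0-1$. As $\sum_{j,\mu}w_j(m_0;\mu)=m_0$, every other tent has value
at most $1$ at $m_0$. The long tents are positive at $aq$ if $\delta=1$, and
they do not reach $aq$ if $\delta=0$.

\emph{Step 2: the other tents.} Consider a tent which is not long and has value
$w\ge1$ at $aq$. Let $c$ be its centre, so that its height is $H=w+|c-aq|$.

Suppose that $c\ne aq$. Then $H\ge\frac32$. By Theorem \ref{tents}(ii), $2c$ is
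divisible by a power $q'$ of $p$ with $q'\ge3H-2>3|c-aq|$. If $q'\le q$, then
$|c-aq|\ge q'/2$, which is absurd. So $q'\ge Q$ and $c\ge Q/2$. The value of
the tent at $m_0$ is then $w+m_0-aq>1$, contrary to Step 1.

Hence $c=aq$. The largest power of $p$ dividing $2c$ is $q$, so Theorem
\ref{tents}(ii) also gives $w\le(q+2)/3$.

\emph{Step 3: their heights.} Call a pair $(j,\mu)$ \emph{ordinary} unless
$\delta=1$, $j=1$ and $\mu^3=-1$. The ordinary pairs are exactly those not
accounted for by the long tents at $aq$. If $\delta=1$, then (\ref{long}) with
$Q=p$ gives $w_1(a;-\zeta)=a-e_\zeta(p)$. In all cases, the order of $\psi$ at
$\mu$ is therefore the sum of the $w_j(a;\mu)$ over the ordinary pairs
$(j,\mu)$. In particular $\psi$ is a polynomial.

Since $P(aq)=P(a)\otimes\Pi$, we have
$$w_j(aq;\mu)=\sum_{\zeta^3=1}e_\zeta(q)\,w_j(a;\mu/\zeta).$$
For an ordinary pair the left side is at most $(q+2)/3$, while
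$e_\zeta(q)\ge(q-2)/3$. Using this with $q=p^2$, we find
$$\sum_{\zeta^3=1}w_j(a;\mu/\zeta)\le1\qquad
\text{for every ordinary pair }(j,\mu).$$
This proves the formula for $\s_a$. For arbitrary $q$, it also describes the
tents of Step 2 at a given $\mu$. For each $\zeta$ there are as many of them as
the order of $\psi(t/\zeta)$ at $\mu$, each with centre $aq$ and height
$e_\zeta(q)$, and there are no others.

\emph{Step 4: the recursion.} Apply Lemma \ref{border} to $G_k^\pm$ with
$k_0=(q-1)/2$. Note that $aq+k_0\le m_0$, so (\ref{long}) applies in this
range. A tent from Step 2 has sign $-1$ and contributes
$u^{[e_\zeta(q)-k]}u^{[k]}$. If $\delta=1$, the long tent at $\mu=-\zeta$ has
sign $\pm1$ and contributes $u^{[n-e_\zeta(pq)]}u^{[\mp k]}$.

The first factors of these contributions, collected over all $\mu$, are the
bracketed powers in the theorem. The second factors turn $\s(\Sigma_k^\pm)$
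into
$$\s\big(\psi(t)\psi(\om t)\psi(\om^2t)(t^3+1)^{\mp\delta}\,\Sigma_k^\pm\big).$$
The scalar in front of $\Sigma_k^\pm$ lies in $\F_p(t^3)$. By Lemma
\ref{schur}, this sequence is therefore $\s(\alpha^\pm I+\rho_0^\pm P(k))$.
\end{pf}

\begin{thebibliography}{9}

\bibitem{BC} R. Bacher and R. Chapman, Symmetric Pascal matrices modulo $p$,
\emph{European J. Combin.} \textbf{25} (2004), 459--473. Statements are
numbered as in arXiv:math/0212144.

\bibitem{Cal} D. Callan, Jordan and Smith forms of Pascal-related matrices,
arXiv:math/0209356.

\bibitem{Cas} W. R. Casper, Pascal's matrix, point counting on elliptic curves
and prolate spheroidal functions, arXiv:2508.08494.

\bibitem{H} C. Han, \emph{The Hilbert--Kunz function of a diagonal
hypersurface}, Ph.D. thesis, Brandeis University, 1991.

\bibitem{K} G. Kuperberg, Kasteleyn cokernels, \emph{Electron. J. Combin.}
\textbf{9} (2002), R29.

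\bibitem{La} S. G. Langton, Valuative criteria for families of vector bundles
on algebraic varieties, \emph{Ann. of Math.} \textbf{101} (1975), 88--110.

\bibitem{M} P. Monsky, Mason's theorem and syzygy gaps, \emph{J. Algebra}
\textbf{303} (2006), 373--381.

\bibitem{T} P. Teixeira, Syzygy gap fractals I. Some structural results and an
upper bound, arXiv:1008.0583.

\end{thebibliography}

\end{document}
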